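\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\opt}{\texttt{opt}}
\newcommand{\DPB}{\textsc{Disj-Polymatroid-Bases}}

\title{Disjoint Polymatroid Bases with Asymptotic Ratio $1+\ln d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Packing disjoint bases of a polymatroid is a common generalization of packing spanning trees, set covers, connected spanning subhypergraphs, and common spanning sets of matroids. C{\u a}linescu, Chekuri, and Vondr\'ak introduced an upper bound $k^*$ on the number of disjoint bases and showed how to find about $k^*/\ln r$ of them, where $r$ is the rank. They asked whether the loss can be reduced to $O(\log d)$, where $d$ is the largest value of a single element. The best known loss in terms of $d$ is $d$ itself.

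We give a randomized polynomial-time algorithm that finds $k$ disjoint bases in any polymatroid with
\[
k^*\ \ge\ (1+\varepsilon)(1+\ln d)\,k+O_\varepsilon(\log r).
\]
Thus the rank costs only an additive term. This answers the question for all instances whose optimum is at least a sufficiently large constant times $\log r$, and the coefficient of $\ln d$ is best possible. Instances with a smaller optimum remain open. The result follows from an approximate union theorem in which each base may come from a different polymatroid. We also give a simple online algorithm with the same asymptotic ratio when elements arrive independently at random.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a matroid, the maximum number of disjoint bases is given by a min-max formula and can be found efficiently \cite{Edm65}. Spanning trees are the classical example. Once a single element can contribute more than one unit of rank, as a set or a hyperedge does, the packing problem becomes NP-hard \cite{FHKS02,FKK03}. We study how much is lost, as a function of the contribution that one element can make.

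Let $f:2^\N\to\Z_{\ge0}$ be a \emph{polymatroid}, that is, a monotone submodular function with $f(\emptyset)=0$. We access $f$ through an evaluation oracle. Write $n:=|\N|$, $r:=f(\N)$, and $f_A(S):=f(A\cup S)-f(A)$. We call $f$ a \emph{$d$-polymatroid}, for $d\ge1$, if $f(v)\le d$ for all $v\in\N$. Following Chandrasekaran, Chekuri, and Zhu \cite{CCZ25}, we call any set $S$ with $f(S)=r$ a \emph{base}, whether or not it is minimal. The problem \DPB{} asks for as many pairwise disjoint bases as possible, and $\opt(f)$ denotes its optimum. For $r\ge1$ define
\[
\kappa(f):=\min_{A:\ f(A)<r}\frac{\sum_{v\in\N}f_A(v)}{f_A(\N)}
\qquad\text{and}\qquad k^*(f):=\lfloor\kappa(f)\rfloor .
\]
Each base contributes at least $f_A(\N)$ to the numerator, so $\opt(f)\le k^*(f)$.

\paragraph{Applications.} In many instances $d$ is much smaller than $r$.
\begin{enumerate}
\item \emph{Connected spanning subhypergraphs.} Given a connected hypergraph on a vertex set $V$, let $f(S)$ be $|V|$ minus the number of components of $(V,S)$. The bases are the connected spanning subhypergraphs, and $d+1$ is the largest size of a hyperedge. This problem underlies the packing of element-disjoint Steiner trees \cite{CS07}.
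\item \emph{Common spanning sets.} Let $f$ be the sum of the rank functions of $d$ matroids on $\N$. The bases are the sets that span all $d$ matroids. If each matroid has $m$ disjoint bases, then $k^*(f)\ge m$. Set cover with sets of size at most $d$ also gives a $d$-polymatroid.
\item \emph{Subspaces.} Let each element be a subspace of $\R^r$ of dimension at most $d$, and let $f(S)$ be the dimension of the sum of the subspaces in $S$. If all the subspaces together generate $\R^r$, the bases are the subfamilies that do so.
\end{enumerate}

\paragraph{Prior work in the offline setting.}
For $d=1$ we have $\opt(f)=k^*(f)$ \cite{Edm65}. C{\u a}linescu, Chekuri, and Vondr\'ak \cite{CCV09} defined $k^*(f)$ for polymatroids and proved that a uniformly random coloring yields $(1-o(1))k^*(f)/\ln r$ disjoint bases. They asked for an $O(\log d)$-approximation for $d$-polymatroids, and they observed that fractional packing admits one. For integral packing, $O(\log d)$-approximations are known for dominating sets \cite{FHKS02} and set covers \cite{BPRS13}. There the constraints are explicit and each element appears in at most $d$ of them, so that the Lov\'asz Local Lemma applies. A general polymatroid comes with no such list of local constraints.

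Very recently, B\'erczi, Chandrasekaran, Chekuri, Liu, and Ravi \cite{BCCLR26} obtained the first general guarantee that depends only on $d$. By a reduction to matroid union, they find $\lfloor k^*(f)/d\rfloor$ disjoint bases. (They write $\kappa^\circ$ for $k^*$ and call bases \emph{generators}.) The best known ratio for \DPB{} is therefore about $\min\{d,\ln r\}$, however large the optimum is.

\paragraph{Prior work in the online setting.}
In the online problem each element must be colored when it arrives, and the aim is to maximize the number of color classes that are bases. Set covers were studied in \cite{PBV15,EGK19,BBJ24}. For polymatroids, Chandrasekaran, Chekuri, and Zhu \cite{CCZ25} gave an $O(\log^2r)$-competitive algorithm for adversarial arrivals. They also noted that the results of \cite{CCV09} give the ratio $O(\log r)$ if the order is random or if $k^*(f)$ is known. These polymatroid bounds all rest on the sampling lemma of \cite{CCV09}, and they inherit its factor $\log r$.

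\subsection{Our Results}

Our main result shows that $\log r$ has to be paid only once in total, not once for each base. Running times count oracle calls and arithmetic operations, and we assume that exponential random variables can be sampled.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\varepsilon\in(0,1)$, let $f$ be a $d$-polymatroid of rank $r\ge1$, and let $k$ be a positive integer with
\[
k^*(f)\ \ge\ (1+\varepsilon)(1+\ln d)\,k+C\varepsilon^{-10}\ln(2r).
\]
Then $f$ has $k$ pairwise disjoint bases. A randomized algorithm finds them with probability at least $1/2$ in time $\mathrm{poly}(n,1/\varepsilon)$.
\end{theorem}

The value $k^*(f)$ is not needed, since we can try every $k\le n$ and keep the largest valid output. Taking $d=\max_vf(v)\le r$, the loss from rounding $k$ down is absorbed by the additive term. Together with $\opt(f)\le k^*(f)$, this gives the following.

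\begin{corollary}\label{cor:approx}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that \DPB{} has a randomized polynomial-time $(1+\varepsilon)(1+\ln d)$-approximation on $d$-polymatroids with $k^*(f)\ge C_\varepsilon\ln(2r)$. This includes all instances with $\opt(f)\ge C_\varepsilon\ln(2r)$.
\end{corollary}

In this range the ratio is exponentially better than that of \cite{BCCLR26}, and for small $\varepsilon$ it is better for every $d\ge2$. Outside this range, the bound $k^*(f)/\ln r$ of \cite{CCV09} promises only a constant number of bases. The coefficient of $\ln d$ in Theorem~\ref{thm:main} cannot be reduced below $1$ (Appendix~\ref{app:tight}). We do not remove the additive term, so the question of \cite{CCV09} remains open when $k^*(f)=O(\log r)$.

Theorem~\ref{thm:main} is a consequence of a rounding theorem that allows a different polymatroid for each color. A vector $x\in\R_{\ge0}^\N$ is a \emph{fractional cover} of $f$ if it satisfies Wolsey's inequalities \cite{Wol82}:
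\begin{equation}\label{eq:wolsey}
\sum_{v\in\N}x_v f_A(v)\ \ge\ f_A(\N)\qquad\text{for all }A\subseteq\N .
\end{equation}
The indicator vector of a base is a fractional cover, and so is the constant vector $1/\kappa(f)$.

\begin{theorem}\label{thm:union}
Let $\varepsilon\in(0,1)$. For each $c\in[k]$, let $f_c$ be a $d_c$-polymatroid on $\N$ and let $x^c$ be a fractional cover of $f_c$. Suppose that for all $v\in\N$,
\[
\sum_{c=1}^k(1+\ln d_c)\,x^c_v\ \le\ 1-\varepsilon
\qquad\text{and}\qquad
x^c_v\ \le\ \frac{(\varepsilon/100)^9}{\ln(2nkd_c)}\quad\text{for all }c\in[k].
\]
Then there are pairwise disjoint sets $S_1,\dots,S_k$ such that $S_c$ is a base of $f_c$. Given the vectors $x^c$, a randomized algorithm finds such sets with probability at least $1/2$ in time $\mathrm{poly}(n,k,1/\varepsilon)$.
\end{theorem}

This is an approximate polymatroid counterpart of the base packing form of the matroid union theorem \cite{EF65}. We have not optimized the powers of $\varepsilon$ or the running time.

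The first step of our analysis also yields an online algorithm. In the following model, several copies of an element may arrive. They are colored separately, and the value of a set of copies is the value of the set of underlying elements.

\begin{theorem}\label{thm:online}
Let $f$ be a $d$-polymatroid of positive rank and let $\gamma\in(0,1)$. Suppose that copies of the elements arrive during $[0,t]$ according to independent Poisson processes of rate $1/\kappa(f)$. Then the expected offline optimum is at most $t$. An online algorithm that knows $t$, $d$ and $n$ obtains, with probability at least $1-\gamma$, at least
\[
\left\lfloor\frac{t-\gamma^{-1}\ln(n/\gamma)}{\ln d+1/(1-\gamma)}\right\rfloor
\]
disjoint bases.
\end{theorem}

\subsection{Technical Background and Overview of Algorithms}

Suppose that each element is sampled at rate $1/\kappa$, where $\kappa=\kappa(f)$. After time $t$, the expected missing rank is at most $re^{-t}$ \cite{CCV09}. So a base appears after time about $\ln r$, and by then it has used a $(\ln r)/\kappa$ fraction of the elements. However, there is no reason to keep sampling an element once it is spanned. We would like each element to be exposed to sampling for time only about $1+\ln d$.

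We first sample all elements for a \emph{head start} of about $\ln d$, and then continue with the unspanned ones. We call the additional exposure of an element its \emph{overtime}. This resembles randomized rounding with alteration \cite{Sri01}. The expected overtime is at most about $1$ on average over the elements. But a particular element may stay unspanned until the very end in every color. It would then be used up early, although some other part of the polymatroid may depend on it.

To protect such elements, we give each element $v$ a \emph{delay} $\pi_v$ before its overtime begins. We show that for any delays, the average overtime with weights $e^{\gamma\pi_v}$ is still at most about $1$, and that the same holds for an exponential moment (Lemma~\ref{lem:weighted}). Every positive weight vector arises in this way. Hence multiplicative weights produce a distribution of delays under which \emph{every} element has mean overtime at most about $1$ and an exponential tail. Over $k$ colors, each element is then exposed for total time about $k(1+\ln d)+O(\log n)$.

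The remaining difficulty is that later colors can use only the elements left over by earlier ones. We arrange that the leftover set always contains an independent random subset of $\N$. We do not try to prove that this subset satisfies \eqref{eq:wolsey}, which would require control of all sets $A$. Instead we preserve only polynomially many tail probabilities of overtimes (Lemma~\ref{lem:stable}). These tail bounds support each other. An element can affect a tail probability only while it is unspanned, so its influence is small as long as its own overtime has a light tail. Small influences in turn keep all tails light while the random subset is revealed, one element at a time.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and $z_+=\max\{z,0\}$, and we abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ by $S+v$ and $S-v$. The \emph{span} of $S$ is $\spn(S):=\{v: f_S(v)=0\}$. By submodularity, the span is monotone, $f(\spn(S))=f(S)$, and adding elements of $\spn(S)$ to a superset of $S$ does not change the span of that superset. By integrality, $f_S(v)\ge1$ whenever $v\notin\spn(S)$.

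We use the regret bound for multiplicative weights in the following form.

\begin{lemma}[\cite{FS97}]\label{lem:hedge}
Given $T\ge\ln n$ and $B>0$, there is an efficient rule that chooses probability vectors $p^1,\dots,p^T$ on $\N$, with $p^j$ depending only on $Y^1,\dots,Y^{j-1}$, such that for every sequence $Y^1,\dots,Y^T\in[0,B]^\N$,
\[
\max_{v\in\N}\sum_{j=1}^TY^j_v\ \le\ \sum_{j=1}^T\langle p^j,Y^j\rangle+2B\sqrt{T\ln n}.
\]
\end{lemma}

Let $x$ be a fractional cover of a $d$-polymatroid $f$. For $t\in\R_{\ge0}^\N$, let $R$ contain each $v$ independently with probability $1-e^{-x_vt_v}$, and put $\Phi(t):=\E[f_R(\N)]$. Differentiating gives
\begin{equation}\label{eq:derivative}
\frac{\partial\Phi}{\partial t_v}=-x_v\Pr[v\notin R]\;\E[f_{R-v}(v)]=-x_v\,\E[f_R(v)].
\end{equation}
The next lemma extends the decay argument of \cite{CCV09} to unequal sampling times. The rank does not appear in the bound.

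\begin{lemma}\label{lem:decay}
$\displaystyle \Phi(t)\le d\sum_{v\in\N}x_ve^{-t_v}$.
\end{lemma}
\begin{proof}
For $u\le0$, let $D(u)$ be the value of $\Phi$ at the vector $((t_v+u)_+)_{v\in\N}$. By \eqref{eq:derivative}, \eqref{eq:wolsey} and $f_R(v)\le d$, for all but finitely many $u$ we have
\[
D'(u)=-\sum_{v:\ t_v>-u}x_v\,\E[f_R(v)]\ \le\ -D(u)+d\sum_{v:\ t_v\le-u}x_v .
\]
Hence $(e^uD(u))'\le d\,e^u\sum_{v:\,t_v\le-u}x_v$. The function $D$ is continuous and bounded, so integrating over $(-\infty,0]$ proves the claim.
\end{proof}

\section{Sampling One Base with Little Exposure}\label{sec:one}

In this section we work with a single $d$-polymatroid $f$ and a fractional cover $x$. Section~\ref{sec:experiment} defines the sampling experiment and bounds a weighted average of the overtimes. Section~\ref{sec:balance} turns this into a bound for every element. Section~\ref{sec:stable} shows that the bound survives the deletion of random elements.

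\subsection{Sampling with Delays}\label{sec:experiment}

\begin{definition}\label{def:experiment}
The \emph{experiment} with rates $y\in\R_{\ge0}^\N$, delays $\pi\in\R_{\ge0}^\N$ and head start $b\ge0$ is as follows. Each element $v$ has an independent exponential clock $\xi_v$ of rate $y_v$, with $\xi_v=\infty$ if $y_v=0$. For $u\in\R$ let
\[
t_v(u):=b+(u-\pi_v)_+\qquad\text{and}\qquad R(u):=\{v:\ \xi_v\le t_v(u)\}.
\]
The \emph{overtime} of $v$ is $W_v:=\inf\{s\ge0:\ v\in\spn(R(\pi_v+s)-v)\}\in[0,\infty]$.
\end{definition}

Thus $W_v>s$ if and only if $v\notin\spn(R(\pi_v+s)-v)$. The overtime of $v$ does not depend on the clock of $v$.

\begin{lemma}\label{lem:weighted}
Let $\gamma\in(0,1)$. In the experiment with rates $x$, arbitrary delays $\pi$ and head start $b$,
\[
\sum_{v}x_ve^{\gamma\pi_v}\int_0^\infty e^{\gamma s}\Pr\bigl[v\notin\spn(R(\pi_v+s))\bigr]\,ds
\ \le\ \frac{d\,e^{-b}}{1-\gamma}\sum_vx_ve^{\gamma\pi_v}.
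\]
\end{lemma}
\begin{proof}
Let $D(u):=\E[f_{R(u)}(\N)]$. By \eqref{eq:derivative} and integrality, for all but finitely many $u$,
\[
-D'(u)\ \ge\sum_{v:\ \pi_v<u}x_v\Pr[v\notin\spn(R(u))].
\]
So the left side in the lemma is at most $-\int_{\R}e^{\gamma u}D'(u)\,du$. By Lemma~\ref{lem:decay},
\[
D(u)\le d\,e^{-b}\sum_vx_ve^{-(u-\pi_v)_+}.
\]
In particular, $e^{\gamma u}D(u)\to0$ as $u\to\pm\infty$. Integration by parts gives
\[
-\int_\R e^{\gamma u}D'(u)\,du=\gamma\int_\R e^{\gamma u}D(u)\,du
\le \gamma\, d\,e^{-b}\sum_vx_ve^{\gamma\pi_v}\Bigl(\frac1\gamma+\frac1{1-\gamma}\Bigr),
\]
which is the claimed bound.
\end{proof}

\subsection{Balancing the Delays}\label{sec:balance}

For the rest of Section~\ref{sec:one}, fix $\gamma\in(0,1/100]$ and a positive integer $k$. Set
\[
L:=\ln(nk/\gamma),\qquad \Lambda:=1+\ln d,\qquad \ell:=\min\{\ln d,\,L\},\qquad b:=\ln d+\gamma\ell .
\]
All experiments use this head start $b$. Let $M$ be the least integer multiple of $\gamma$ that is at least $20L/\gamma$, so that $M\le21L/\gamma$. We assume that there is a number $\bar x>0$ with
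\begin{equation}\label{eq:small}
\frac{\bar x}{k}\ \le\ x_v\ \le\ \bar x\ \le\ \frac{\gamma^8}{L+\ln d}\qquad\text{for all }v\in\N .
\end{equation}
All rates below are at most $2\bar x/\gamma$, and all relevant exposure times are at most $b+2M\le42(L+\ln d)/\gamma$. Their product is small:
\begin{equation}\label{eq:product}
\frac{2\bar x}{\gamma}\,(b+2M)\ \le\ 84\gamma^6\ \le\ \frac\gamma4 .
\end{equation}

We now pass from a bound for all weights to a bound for all elements, as in randomized metarounding \cite{CV02}.

\begin{lemma}\label{lem:balance}
There is a randomized algorithm with running time $\mathrm{poly}(n,k,1/\gamma)$ that outputs a finitely supported distribution $\D$ on $[0,M]^\N$. With probability at least $1-e^{-6L}$, the output has the following property. In the experiment with rates $x$ and delays $\pi\sim\D$,
\begin{equation}\label{eq:balanced}
\int_0^Me^{\gamma s}\Pr[W_v>s]\,ds\ \le\ (1+4\gamma)\,e^{-\gamma\ell}\qquad\text{for all }v\in\N .
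\end{equation}
\end{lemma}
\begin{proof}
Put $Y_v:=(e^{\gamma\min\{W_v,M\}}-1)/\gamma$. Then $0\le Y_v\le B:=e^{22L}$. For fixed delays $\pi$, let
\[
J_v(\pi):=\E[Y_v]=\int_0^Me^{\gamma s}\Pr[W_v>s]\,ds .
\]
Given a probability vector $p$ on $\N$, define
\[
w_v:=(1-\gamma)p_v+\frac\gamma n\qquad\text{and}\qquad
\pi_v(p):=\frac1\gamma\ln\Bigl(\frac{nw_v}{\gamma}\cdot\frac{\bar x}{x_v}\Bigr).
\]
By \eqref{eq:small}, we have $0\le\pi_v(p)\le L/\gamma\le M$. Also, $x_ve^{\gamma\pi_v(p)}$ is proportional to $w_v$. For $s\le M$, independence of the clocks and \eqref{eq:product} give
\[
\Pr[v\notin\spn(R(\pi_v+s))]=e^{-x_v(b+s)}\Pr[W_v>s]\ \ge\ e^{-\gamma/4}\Pr[W_v>s].
\]
Since $d\,e^{-b}=e^{-\gamma\ell}$ and $\sum_vw_v=1$, Lemma~\ref{lem:weighted} yields
\begin{equation}\label{eq:response}
\langle p,J(\pi(p))\rangle\ \le\ \frac{\langle w,J(\pi(p))\rangle}{1-\gamma}\ \le\ \frac{e^{\gamma/4}}{(1-\gamma)^2}\,e^{-\gamma\ell}\ \le\ (1+3\gamma)\,e^{-\gamma\ell}.
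\end{equation}

Run the rule of Lemma~\ref{lem:hedge} for $T:=\lceil100B^2Le^{2L}/\gamma^2\rceil$ steps. In step $j$, simulate a fresh experiment with delays $\pi^j:=\pi(p^j)$, and let $Y^j$ be the resulting vector. The set $R(u)$ changes at most $n$ times, so each simulation takes polynomial time. Let $\D$ be uniform on $\pi^1,\dots,\pi^T$.

The conditional mean of $Y^j$ given the earlier steps is $J(\pi^j)$. By Azuma's inequality, each of the $n+1$ sums
\[
\sum_j\bigl(J_v(\pi^j)-Y^j_v\bigr)\quad(v\in\N)\qquad\text{and}\qquad\sum_j\langle p^j,\,Y^j-J(\pi^j)\rangle
\]
exceeds $4B\sqrt{TL}$ with probability at most $e^{-8L}$. So with probability at least $1-e^{-6L}$, none of them does. In that case, Lemma~\ref{lem:hedge} and \eqref{eq:response} give, for every $v$,
\[
\frac1T\sum_jJ_v(\pi^j)\ \le\ (1+3\gamma)e^{-\gamma\ell}+10B\sqrt{L/T}\ \le\ (1+3\gamma)e^{-\gamma\ell}+\gamma e^{-L}.
\]
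As $\ell\le L$, this proves \eqref{eq:balanced}.
\end{proof}

\subsection{Structural Property}\label{sec:stable}

Fix a distribution $\D$ on $[0,M]^\N$ that satisfies \eqref{eq:balanced}. Let $g_{v,s}(y)$ be the probability that $W_v>s$ in the experiment with rates $y$ and delays $\pi\sim\D$. It is nonincreasing in $s$ and in each coordinate of $y$. For $s$ in the grid $\Gamma:=\{\gamma,2\gamma,\dots,M\}$, define
\[
\delta_s:=\gamma^2e^{-\gamma(\ell+s)},\qquad
\lambda_s:=e^{\gamma(1+\ell+s/4)},\qquad
G_{v,s}(y):=g_{v,s}(y)+\delta_s .
\]

\begin{definition}
A rate vector $y$ is \emph{good} if $G_{v,s}(y)\le\lambda_s\,G_{v,s}(x)$ for all $v\in\N$ and $s\in\Gamma$.
\end{definition}

The vector $x$ is good, and increasing the rates of a good vector keeps it good. We first record what goodness gives us.

\begin{lemma}\label{lem:good}
Let $y$ be good and let $v\in\N$. In the experiment with rates $y$ and delays $\pi\sim\D$:
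\begin{enumerate}
\item $g_{v,s}(y)\le(2/\gamma)\,e^{-\gamma s/4}$ for all $s\in\Gamma$. In particular, $\Pr[W_v>M]\le(2/\gamma)\,e^{-5L}$.
\item $\E\bigl[e^{\alpha\min\{W_v,M\}}\bigr]\le e^{\alpha(1+10\gamma)}$ for all $\alpha\in[0,\gamma/4]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $g_{v,s}(x)$ is nonincreasing in $s$, \eqref{eq:balanced} implies
\[
\sum_{s\in\Gamma}\gamma e^{\gamma s}g_{v,s}(x)\le e^{\gamma^2}(1+4\gamma)e^{-\gamma\ell}.
\]
Moreover $\sum_{s\in\Gamma}\gamma e^{-\gamma s/2}\le2/\gamma$. Therefore
\begin{align*}
\sum_{s\in\Gamma}\gamma e^{\gamma s/4}g_{v,s}(y)
&\le e^{\gamma(1+\ell)}\sum_{s\in\Gamma}\gamma e^{\gamma s/2}\bigl(g_{v,s}(x)+\delta_s\bigr)\\
&\le e^{\gamma}\bigl(e^{\gamma^2}(1+4\gamma)+2\gamma\bigr)\ \le\ 1+8\gamma .
\end{align*}
Each term of the first sum is thus at most $2$, which proves the first claim. For the second claim, split $[0,M]$ at the points of $\Gamma$, and bound the probability by $1$ on $[0,\gamma]$. This gives
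\[
\E\bigl[e^{\alpha\min\{W_v,M\}}\bigr]=1+\alpha\int_0^Me^{\alpha s}g_{v,s}(y)\,ds
\le1+\alpha e^{\gamma^2}(\gamma+1+8\gamma)\le1+\alpha(1+10\gamma).\qedhere
\]
\end{proof}

The next lemma says that at a good vector, no single rate has much influence on any $G_{v,s}$.

\begin{lemma}\label{lem:influence}
Let $y\in[0,2\bar x/\gamma]^\N$ be good, let $v,a\in\N$, and let $s\in\Gamma$. Write $G(z)$ for the value of $G_{v,s}$ after $y_a$ is replaced by $z$. There is a number $I$ with
\[
0\le I\le\frac{4(\Lambda+s)}{\gamma^2}\,G_{v,s}(y)
\]
such that $(1-\gamma/8)\,zI\le G(0)-G(z)\le zI$ for all $z\in[0,2\bar x/\gamma]$.
\end{lemma}
\begin{proof}
If $a=v$, then $G$ is constant and we take $I=0$. Otherwise let
\[
u:=\pi_v+s,\qquad \tau:=t_a(u)\le b+2M,\qquad R':=R(u)-v-a .
\]
Let $P$ be the event that $a$ is pivotal, meaning that $v\notin\spn(R')$ and $v\in\spn(R'+a)$. This event depends only on $\pi$ and on the clocks of the elements other than $v$ and $a$. Conditioning on these gives
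\[
G(0)-G(z)=\E\bigl[\mathbf 1_P\,(1-e^{-z\tau})\bigr].
\]
Set $I:=\E[\mathbf 1_P\,\tau]$. By \eqref{eq:product} we have $z\tau\le\gamma/4$, and the two bounds on $G(0)-G(z)$ follow.

It remains to bound $I$, for which we use the experiment with rates $y$. Given $\pi$ and all other clocks, each of $v$ and $a$ lies outside $R(u)$ with probability at least $1/2$, again by \eqref{eq:product}. If $P$ holds and $a\notin R(u)$, then $W_v>s$. Hence
\begin{equation}\label{eq:pivotal}
\Pr[P]\le2g_{v,s}(y).
\end{equation}

We claim that for all $h\ge0$,
\begin{equation}\label{eq:pivotaltail}
\Pr[P\text{ and }\tau>b+h]\ \le\ \frac4\gamma\,e^{-\gamma h/8}.
\end{equation}
For $h<\gamma$ the right side exceeds $1$, and for $h\ge2M$ the left side is $0$. In the remaining case, let $s'$ be the largest point of $\Gamma$ with $s'\le h$. Then $s'\ge h/2$. Suppose that $P$ holds, that $\tau>b+h$, and that $v\notin R(u)$. Then $R'=R(u)-a$ and $u>\pi_a+s'$. Adding $a$ changes the span of $R'$, so $a\notin\spn(R')$, and hence $W_a>s'$. The left side of \eqref{eq:pivotaltail} is therefore at most $2g_{a,s'}(y)$. Now \eqref{eq:pivotaltail} follows from Lemma~\ref{lem:good}, applied to the element $a$.

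Let
\[
h_0:=\frac8\gamma\ln\frac{32}{\gamma^2\delta_s}=8\ell+8s+\frac8\gamma\ln\frac{32}{\gamma^4}\ \le\ 8\ell+8s+\frac2{\gamma^2},
\]
where the inequality uses $\gamma\le1/100$. Then $b+h_0\le10\ln d+8s+2/\gamma^2\le2(\Lambda+s)/\gamma^2$. By \eqref{eq:pivotal} and \eqref{eq:pivotaltail},
\[
I\ \le\ (b+h_0)\Pr[P]+\int_{h_0}^\infty\frac4\gamma e^{-\gamma h/8}\,dh
\ \le\ \frac{4(\Lambda+s)}{\gamma^2}\,g_{v,s}(y)+\delta_s,
\]
which is at most the claimed bound.
\end{proof}

We can now show that random deletions preserve goodness, provided that the surviving elements are sampled slightly faster than is needed to preserve the mean rates.

\begin{lemma}\label{lem:stable}
Let $p\in[\gamma,1]^\N$, and let $A$ contain each element $a$ independently with probability $p_a$. Define $y_a:=(1+\gamma)x_a/p_a$ for $a\in A$, and $y_a:=0$ for $a\notin A$. Then $y$ is good with probability at least $1-e^{-70L}$.
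\end{lemma}
\begin{proof}
Start from the vector $x$. Go through the elements in a fixed order, reveal whether $a\in A$, and replace the rate $x_a$ by $y_a$. Stop as soon as the current vector is not good. All rates stay in $[0,2\bar x/\gamma]$. Fix $v\in\N$ and $s\in\Gamma$, and set
\[
q:=\frac{\gamma^5}{32\,\bar x\,(\Lambda+s)} .
\]
We show that $G_{v,s}^{\,q}$ is a supermartingale along the stopped process.

Consider the step for an element $a$, taken from a good vector. Let $G(\cdot)$ and $I$ be given by Lemma~\ref{lem:influence} for this vector. Put
\[
\iota:=\frac{x_aI}{G(x_a)}\qquad\text{and}\qquad\zeta:=\frac{G(y_a)-G(x_a)}{G(x_a)} .
\]
The bound on $I$ gives $q\iota\le\gamma^3/8$. Both $G(0)-G(x_a)$ and $G(0)-G(y_a)$ lie in $[0,2x_aI/\gamma]$, so $|\zeta|\le2\iota/\gamma$. Since $\E[y_a]=(1+\gamma)x_a$, we also have
\[
\E[\zeta]\ \le\ \iota\bigl(1-(1-\gamma/8)(1+\gamma)\bigr)\ \le\ -\gamma\iota/2 .
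\]
Note that $|q\zeta|\le1$, and that $e^z\le1+z+z^2$ for $|z|\le1$. Thus
\[
\E[(1+\zeta)^q]\ \le\ \E[e^{q\zeta}]\ \le\ 1-\frac{\gamma q\iota}2+\frac{4q^2\iota^2}{\gamma^2}\ \le\ 1,
\]
which is the supermartingale property.

By Markov's inequality, the process ends with $G_{v,s}>\lambda_sG_{v,s}(x)$ with probability at most $\lambda_s^{-q}$. Using \eqref{eq:small} and $1+\ell\le\Lambda$, we get
\[
q\ln\lambda_s\ \ge\ \frac{L+\ln d}{128\gamma^2}\cdot\frac{1+\ell+s}{\Lambda+s}
\ \ge\ \frac{L+\ln d}{128\gamma^2}\cdot\frac{1+\ell}{\Lambda}\ \ge\ \frac L{128\gamma^2}\ \ge\ 78L .
\]
The third inequality is immediate if $\ell=\ln d$. If $\ell=L$, it follows from $L+\ln d\ge\Lambda$. There are $nM/\gamma\le e^{8L}$ pairs $(v,s)$, and a union bound completes the proof.
\end{proof}

\section{Packing Disjoint Bases}\label{sec:packing}

We now prove Theorem~\ref{thm:union} and deduce Theorem~\ref{thm:main}.

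\subsection{Algorithm Description}

Let $\gamma:=\varepsilon/100$, and let $L$ and $M$ be as in Section~\ref{sec:balance}. We write $\Lambda_c$ and $b_c$ for the parameters $\Lambda$ and $b$ with $d=d_c$, and $\spn_c$ for the span in $f_c$.

Put $\bar x_c:=\gamma^9/\ln(2nkd_c)$. We have $L+\ln d_c\le(1+\log_2(1/\gamma))\ln(2nkd_c)$, and so $\bar x_c\le\gamma^8/(L+\ln d_c)$. Replace each $x^c_v$ by $\max\{x^c_v,\bar x_c/k\}$. The vector $x^c$ remains a fractional cover, and it now satisfies \eqref{eq:small}. Since $\Lambda_c\bar x_c\le2\gamma^9$, we still have
\begin{equation}\label{eq:load}
\sum_{c=1}^k\Lambda_cx^c_v\le1-99\gamma\qquad\text{for all }v\in\N .
\end{equation}

We fix a schedule in advance. For $v\in\N$ and $c\in[k]$ let
\[
p^0_v:=1-\gamma,\qquad
p^c_v:=p^{c-1}_v-(1+12\gamma)\Lambda_cx^c_v,\qquad
y^c_v:=\frac{(1+\gamma)\,x^c_v}{p^{c-1}_v}.
\]
By \eqref{eq:load}, all $p^c_v$ lie in $[\gamma,1]$. One can think of $p^c_v$ as a lower bound on the probability that $v$ is still uncolored after round $c$.

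The algorithm first computes a distribution $\D_c$ for each pair $(f_c,x^c)$, using Lemma~\ref{lem:balance}. It then draws an independent \emph{budget} $\beta_v$ for each element, exponentially distributed with mean $1$. Each element also has a \emph{bill}, which starts at $0$ and is carried over from round to round. If the bill of an uncolored element reaches its budget during round $c$, the element receives color $c$ and joins $S_c$. Round $c=1,\dots,k$ proceeds as follows.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{enumerate}
\item Set $S_c:=\emptyset$ and draw delays $\pi\sim\D_c$.
\item \emph{Head start.} Add $y^c_vb_c$ to the bill of every uncolored element $v$.
\item \emph{Overtime.} Let $u$ run from $0$ to $2M$. At time $u$, increase the bill of $v$ at rate $y^c_v$ if $v$ is uncolored, $u\ge\pi_v$, and $v\notin\spn_c(S_c)$. Abort the algorithm if some uncolored $v$ is outside $\spn_c(S_c)$ at time $\pi_v+M$.
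\end{enumerate}
\end{minipage}}
\end{center}

The sets $S_1,\dots,S_k$ are disjoint by construction. In one round the billing rates change $O(n)$ times, so the algorithm runs in time $\mathrm{poly}(n,k,1/\varepsilon)$.

\subsection{Analysis}

With probability at least $1-ke^{-6L}$, all the distributions $\D_c$ satisfy \eqref{eq:balanced}. We condition on such a choice. Goodness in round $c$ always refers to $f_c$, $x^c$ and $\D_c$.

Let $U_c$ be the set of uncolored elements at the start of round $c$. For $U\subseteq\N$, let $y^c|_U$ agree with $y^c$ on $U$ and vanish elsewhere. Let $O^c_v$ be the length of time for which $v$ is billed in Step~3 of round $c$. The \emph{history} before round $c$ consists of the delays, bills and colorings in the earlier rounds. It does not include the budgets of the elements of $U_c$.

\begin{lemma}\label{lem:coupling}
Condition on the history before round $c$. The round can be coupled with the experiment for $f_c$ with rates $y^c|_{U_c}$ and delays $\pi\sim\D_c$ so that:
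\begin{enumerate}
\item $O^c_v\le\min\{W_v,M\}$ for all $v$;
\item if $W_v\le M$ for all $v\in\N$, then the round does not abort and $S_c$ is a base of $f_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in U_c$, the history reveals only that $\beta_v$ exceeds the current bill. So the remaining budgets of these elements are independent exponential variables of mean $1$. Let $\xi_v$ be the remaining budget divided by $y^c_v$, and let $\xi_v=\infty$ for $v\notin U_c$. These are the clocks of the experiment.

After Step~2 we have $S_c=R(0)$. Until the round ends or aborts, $S_c$ is a subset of $R(u)$ with the same span. Indeed, suppose that $v$ enters $R(u)$. If $v$ is already spanned, then neither span changes. Otherwise $v$ has been billed without interruption since time $\pi_v$, so it joins $S_c$ at this moment.

It follows that $v$ is not billed after time $\pi_v+W_v$. By the abort rule, it is not billed after time $\pi_v+M$ either. This proves the first claim. If all $W_v\le M$, then each $v\in\N$ is in $\spn_c(S_c)$ by time $\pi_v+M\le2M$, which proves the second.
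\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Let $z^c_v:=-\ln p^c_v$. Then $z^0_v\ge\gamma$. We have $b_c+1+10\gamma\le(1+10\gamma)\Lambda_c$ and $(1+\gamma)(1+10\gamma)\le1+12\gamma$. Hence
\begin{equation}\label{eq:schedule}
z^c_v-z^{c-1}_v\ \ge\ \frac{p^{c-1}_v-p^c_v}{p^{c-1}_v}\ \ge\ y^c_v\,(b_c+1+10\gamma).
\end{equation}
Define $A_c:=\{v:\ \beta_v>z^{c-1}_v\}$. This set contains each $v$ independently with probability $p_v^{c-1}$.

Call round $c$ \emph{safe} if the algorithm reaches it and $y^j|_{U_j}$ is good for every $j\le c$. Whether a round is safe is determined by the history before it. Let
\[
Z^c_v:=\sum_{j\le c:\ j\text{ safe}}y^j_v\,(O^j_v-1-10\gamma).
\]
We consider three bad events.

\begin{enumerate}
\item \emph{Some $y^c|_{A_c}$ is not good.} By Lemma~\ref{lem:stable}, this has probability at most $ke^{-70L}$.

\item \emph{Some safe round aborts or fails to produce a base.} By Lemma~\ref{lem:coupling} and the first part of Lemma~\ref{lem:good}, this has probability at most $kn(2/\gamma)e^{-5L}=2e^{-4L}$.

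\item \emph{Some $Z^c_v$ exceeds $\gamma$.} Let $\theta:=5L/\gamma$. By \eqref{eq:small} we have $y^c_v\le2\gamma^7/L$, so $\theta y^c_v\le\gamma/4$. By Lemma~\ref{lem:coupling} and the second part of Lemma~\ref{lem:good}, the sequence $(e^{\theta Z^c_v})_{c\ge0}$ is a nonnegative supermartingale that starts at $1$. By the maximal inequality and a union bound over $v$, the event has probability at most $ne^{-\theta\gamma}=ne^{-5L}$.
\end{enumerate}
Since $e^L\ge100nk$, these three probabilities and $ke^{-6L}$ sum to less than $1/2$.

Suppose that no bad event occurs. We show by induction on $c$ that round $c$ is safe and that, after it, the bill of each $v$ is at most $z^c_v$. Before round $c$, the bill of $v$ is at most $z^{c-1}_v$; for $c=1$ it is zero. So no element of $A_c$ has been colored, that is, $A_c\subseteq U_c$. The vector $y^c|_{A_c}$ is good, and therefore so is $y^c|_{U_c}$. The earlier rounds were safe and did not abort, so round $c$ is safe. After it, the bill of $v$ is at most
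\[
\sum_{j\le c}y^j_v\,(b_j+O^j_v)\ =\ Z^c_v+\sum_{j\le c}y^j_v\,(b_j+1+10\gamma)\ \le\ \gamma+z^c_v-z^0_v\ \le\ z^c_v,
\]
where we used \eqref{eq:schedule}. This completes the induction. All rounds are safe, so each $S_c$ is a base of $f_c$.
\end{proof}

\subsection{Reducing the Ground Set}

Applied directly, Theorem~\ref{thm:union} gives an additive term that involves $\log n$. To replace $n$ by $r$, we use the polymatroid version of the sparse connectivity certificates of Nagamochi and Ibaraki \cite{NI92}.

\begin{lemma}\label{lem:certificate}
Given $\kappa$ with $1\le\kappa\le\kappa(f)$, we can find in polynomial time a base $\N'$ of $f$ with $|\N'|\le2\kappa r^2$ such that the constant vector $1/\kappa$ is a fractional cover of the restriction of $f$ to $\N'$.
\end{lemma}
\begin{proof}
For $i=1,\dots,\lceil\kappa r\rceil$, let $\N_i:=\N\setminus(B_1\cup\dots\cup B_{i-1})$, and let $B_i$ be a minimal subset of $\N_i$ with $f(B_i)=f(\N_i)$. Once some $B_i$ is empty, all later ones are, so at most $n+1$ of these sets have to be computed. Let $\N':=\bigcup_iB_i$. This is a base because $B_1$ is. Each $B_i$ has at most $r$ elements, which gives the size bound.

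Let $A\subseteq\N'$. If $f_A(v)=0$ for all $v\notin\N'$, then
\[
\sum_{v\in\N'}f_A(v)=\sum_{v\in\N}f_A(v)\ge\kappa f_A(\N).
\]
Otherwise some $v\notin\N'$ lies outside $\spn(A)$. This element lies in $\N_i\subseteq\spn(B_i)$ for every $i$, so no $B_i$ is contained in $\spn(A)$. The sets $B_i$ are disjoint, and hence $\sum_{v\in\N'}f_A(v)\ge\kappa r\ge\kappa f_A(\N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $d\le r$. Let $\kappa:=(1+\varepsilon)(1+\ln d)k+C\varepsilon^{-10}\ln(2r)$, and let $\N'$ be given by Lemma~\ref{lem:certificate}. We apply Theorem~\ref{thm:union} with parameter $\varepsilon/2$ to $k$ copies of the restriction of $f$ to $\N'$, each with the constant cover $1/\kappa$. The first condition holds because
\[
\frac{k(1+\ln d)}{\kappa}\le\frac1{1+\varepsilon}\le1-\frac\varepsilon2 .
\]
For the second, note that $\ln(2|\N'|kd)\le\ln(4\kappa^2r^3)\le2\ln\kappa+3\ln(2r)$. So it suffices that
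\[
\kappa\ \ge\ (200/\varepsilon)^9\bigl(2\ln\kappa+3\ln(2r)\bigr).
\]
This follows from $\kappa\ge C\varepsilon^{-10}\ln(2r)$ when $C$ is a sufficiently large absolute constant. Since $f(\N')=r$, the resulting sets are bases of $f$.
\end{proof}

\section{Simpler Online Algorithm for Independent Arrivals}\label{sec:online}

When fresh copies of the elements keep arriving, no element is ever used up, so Lemma~\ref{lem:stable} is not needed. There is also no need to compute delays, because the First-Fit rule creates suitable ones by itself. For matroids, greedy packing of a random sample was analyzed by Karger \cite{Kar98}.

\subsection{Algorithm Description}

Let $k$ be the number in Theorem~\ref{thm:online}. We may assume that $k\ge1$. In the first phase, for each $c\in[k]$, the copies that arrive during $[(c-1)\ln d,\ c\ln d)$ receive color $c$. In the second phase, each arriving copy receives the least color $c\in[k]$ whose current class does not span it. If there is no such color, the copy receives color $k+1$. The algorithm evaluates $f$ only on elements that have arrived.

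\subsection{Competitive Ratio Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Let $A$ attain the minimum in the definition of $\kappa(f)$. The offline optimum is at most the sum of $f_A(v)/f_A(\N)$ over all copies that arrive. The expectation of this sum is $t$.

To analyze the algorithm, let the arrivals continue forever, and measure time from the start of the second phase. Let $\pi^c_v\ge0$ be the first time at which $v$ is spanned by each of the classes $1,\dots,c$, and put $\pi^0_v:=0$. In the second phase, a copy of $v$ is offered to color $c+1$ exactly when it arrives after time $\pi^c_v$. Such copies have no effect on the classes $1,\dots,c$. So, conditioned on the evolution of these classes, the copies offered to color $c+1$ form independent Poisson processes that start at the times $\pi^c_v$.

Consequently, the class of color $c+1$ has the same span at time $u$ as the set $R(u)$ in the experiment with rates $1/\kappa(f)$, delays $\pi^c$ and head start $\ln d$. In particular, $\pi^{c+1}_v>\pi^c_v+s$ if and only if $v\notin\spn(R(\pi^c_v+s))$. For a nonnegative random variable $X$ we have $\E[e^{\gamma X}]=1+\gamma\int_0^\infty e^{\gamma s}\Pr[X>s]\,ds$. So Lemma~\ref{lem:weighted} gives
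\[
\E\Bigl[\sum_ve^{\gamma\pi^{c+1}_v}\ \Big|\ \pi^c\Bigr]\ \le\ \Bigl(1+\frac\gamma{1-\gamma}\Bigr)\sum_ve^{\gamma\pi^c_v}.
\]
It follows that $\E[\sum_ve^{\gamma\pi^k_v}]\le n\,e^{\gamma k/(1-\gamma)}$. By Markov's inequality, with probability at least $1-\gamma$,
\[
\max_v\pi^k_v\ \le\ \frac k{1-\gamma}+\frac1\gamma\ln\frac n\gamma\ \le\ t-k\ln d .
\]
In that case all $k$ classes are bases when the input ends.
\end{proof}

\section{Conclusion}

Up to an additive term $O_\varepsilon(\log r)$, the bound $k^*(f)$ is within a factor $(1+\varepsilon)(1+\ln d)$ of the number of disjoint bases of a $d$-polymatroid, and a packing with this guarantee can be found in polynomial time. The proof assumes no local structure in the polymatroid.

Two questions remain. First, can the additive term be removed? This is the remaining case of the question in \cite{CCV09}. Our proof takes union bounds over the elements, both in Lemma~\ref{lem:stable} and in bounding the bills, and we do not know how to avoid them. Second, does Theorem~\ref{thm:online} extend, with an additive term $O(\log r)$, to the model in which each element arrives exactly once in random order? The delays created by First-Fit depend on the earlier arrivals, whereas Lemma~\ref{lem:stable} needs their distribution to be fixed in advance.

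\appendix
\section{The Coefficient of $\ln d$ is Tight}\label{app:tight}

Random set systems are known to have a logarithmic gap between $k^*$ and $\opt$; see \cite{FHKS02}. We include the short argument to confirm that the gap persists when $k^*(f)$ is much larger than $\log r$, where the additive term in Theorem~\ref{thm:main} is negligible.

\begin{lemma}
For every $\eta\in(0,1)$ and every sufficiently large $r$, there is a coverage function $f$ of rank $r$ with $k^*(f)\ge(1-\eta)\ln^3r$ and $\opt(f)\le k^*(f)/((1-\eta)^2\ln r)$.
\end{lemma}
\begin{proof}
Take $m=\lceil\ln^4r\rceil$ sets, and put each of $r$ points into each set independently with probability $p=1/\ln r$. By the Chernoff bound, with probability $1-o(1)$ every point lies in at least $(1-\eta)pm$ sets. The sum $\sum_vf_A(v)$ counts the incidences of the points that $A$ does not cover. So $k^*(f)$ is at least the minimum degree, and hence at least $(1-\eta)pm$.

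A fixed family of at most $(1-\eta)\ln^2r$ sets misses a given point with probability at least $r^{-1+\eta/2}$, for large $r$. It is therefore a cover with probability at most $\exp(-r^{\eta/2})$. There are at most $2^m$ families, so with probability $1-o(1)$ every cover has more than $(1-\eta)\ln^2r$ sets. When both events hold,
\[
\opt(f)\le\frac{m}{(1-\eta)\ln^2r}\le\frac{k^*(f)}{(1-\eta)^2\ln r}.\qedhere
\]
\end{proof}

These functions are $d$-polymatroids for $d=r$. Hence Theorem~\ref{thm:main} fails if the factor $1+\varepsilon$ is replaced by any constant less than $1$.

\end{document}
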